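\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathcal Z}
\newcommand{\U}{\mathcal U}
\newcommand{\N}{\mathcal N}
\newcommand{\X}{\mathcal X}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cok}{Coker}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\ind}{\mathsf{ind}}
\DeclareMathOperator{\chr}{char}

\begin{document}

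\title{Loops of maximal rigid objects in connected Calabi--Yau categories bound the failure of cluster-tilting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T\neq0$ be a maximal rigid object in a Hom-finite 2-CY triangulated category which is not a product of two non-zero triangulated categories. We show that $T$ is cluster-tilting if and only if its loops stay irreducible in $T[-1]^\perp$. In characteristic different from 2, we also show that the subfactor category $T[-1]^\perp/[T]$ has at most as many blocks as $T$ has loops. The case without loops is Conjecture II.1.9 of \cite{birs}, which Xu and Ouyang proved for categories with connected AR-quiver. We obtain corresponding results in every Calabi--Yau dimension $d\ge2$.
\end{abstract}

\section{Introduction}

Many of the cluster algebras of Fomin and Zelevinsky \cite{fz} can be modelled by 2-Calabi--Yau (2-CY) triangulated categories. The first such models were cluster categories \cite{bmrrt} and stable module categories of preprojective algebras of Dynkin type \cite{gls}. In both, clusters are represented by cluster-tilting objects, and these are the same as the maximal rigid objects.

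In other 2-CY categories the two notions differ, as curve singularities \cite{bikr} and cluster tubes \cite{bmv} show. They agree as soon as one cluster-tilting object exists. This is due to Buan, Iyama, Reiten and Scott \cite{birs} for stable categories and to Zhou and Zhu \cite[Theorem 2.6]{zz} in general. The following criterion, which presupposes no cluster-tilting object, was proposed in \cite{birs}.

\begin{conjecture}[{\cite[Conjecture II.1.9]{birs}}]
In a connected Hom-finite 2-CY triangulated category, a maximal rigid object is cluster-tilting whenever its quiver has neither loops nor 2-cycles.
\end{conjecture}

The object is understood to be non-zero. Xu and Ouyang \cite{xo} proved the statement over an algebraically closed field, without the condition on 2-cycles, taking ``connected'' to mean that the AR-quiver is connected. To our knowledge this has remained the strongest result on the question. It leaves two matters open. First, connectedness of the AR-quiver is restrictive: it fails for the cluster category of every connected acyclic quiver which is not Dynkin. Second, nothing is said when there are loops, although a maximal rigid object with loops may or may not be cluster-tilting.

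We address both. In this paper a non-zero triangulated category is \emph{connected} if it is not a product of two non-zero triangulated categories. This holds whenever the AR-quiver is connected, and also for the cluster categories just mentioned. Let $\T$ be a functorially finite maximal rigid subcategory, put $\Z=\T[-1]^\perp$, and let $\U=\Z/[\T]$ be the subfactor category of Iyama and Yoshino \cite{iy}. Then $\T$ is cluster-tilting exactly when $\U=0$, so the number $b(\U)$ of blocks of $\U$ measures the failure of cluster-tilting. In the geometric setting of Iyama and Wemyss \cite{iw}, $\U$ is the singularity category of a minimal model.

Write $\ell(\T)$ for the number of loops of $\T$, and $\delta(\T)\le\ell(\T)$ for the dimension of the space of loops which become reducible in $\Z$ (Definition \ref{loops}). The case $d=2$ of Theorems \ref{tilting} and \ref{main} reads as follows.

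\begin{maintheorem}
Let $\C$ be a connected Hom-finite Krull--Schmidt 2-CY triangulated category over a field $k$, and let $\T\ne0$ be a functorially finite maximal rigid subcategory.
\begin{enumerate}
\item[(1)] $\T$ is cluster-tilting if and only if $\delta(\T)=0$.
\item[(2)] If $\chr k\neq2$, then $b(\U)\le\delta(\T)\le\ell(\T)$. In any characteristic, $b(\U)\le2\delta(\T)$.
\end{enumerate}
In particular, if $\T$ has no loops, then it is cluster-tilting.
\end{maintheorem}

Both bounds in (2) are attained. We also prove a bound for maximal $d$-rigid subcategories of $d$-CY categories. There one has to count loops of degrees $0,\dots,d-2$, and an example shows that ordinary loops do not suffice.

The idea of combining subfactor categories, minimal approximations and AR-triangles comes from \cite{xo}. Instead of moving through the AR-quiver as is done there, we attach to each indecomposable $P\in\T$ one object $R_P\in\Z$. It is modelled on the Cohen--Macaulay approximation, in the sense of Auslander and Buchweitz \cite{ab}, of the maximal ideal of a local ring. We show that every block of $\U$ contains a non-zero summand of some $R_P$, and that the self-extensions of $R_P$ are counted by loops at $P$.

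Section 2 fixes notation, recalls subfactor categories and defines loops. Section 3 contains the proofs, followed by three examples.

\section{Preliminaries}

Let $k$ be any field and $D=\Hom_k(-,k)$. Dimensions are taken over $k$. We fix $d\ge2$ and a $k$-linear Hom-finite Krull--Schmidt triangulated category $\C$ which is \emph{$d$-CY}, meaning that there are bifunctorial isomorphisms $\C(X,Y)\cong D\C(Y,X[d])$. Subcategories are full and closed under isomorphisms, finite sums and summands. For objects or classes of objects, $X*Y$ denotes the class of all $M$ occurring in triangles $X\to M\to Y\to X[1]$. This operation is associative.

Let $\rad$ be the Jacobson radical of $\C$. For $P$ indecomposable, put
\[
m_P(X)=\dim\bigl(\C(P,X)/\rad(P,X)\bigr)=\dim\bigl(\C(X,P)/\rad(X,P)\bigr).
\]
If $k$ is algebraically closed, this is the multiplicity of $P$ in $X$. For a subcategory $\X$ containing $P$, put $\Irr_\X(P,P)=\rad(P,P)/\rad^2_\X(P,P)$, where $\rad^2_\X$ consists of the composites of two radical morphisms in $\X$. A radical morphism $M\to P$ in $\X$ is \emph{right almost split in $\X$} if every radical morphism from an object of $\X$ to $P$ factors through it. Left almost split morphisms are defined dually. We use two standard facts.

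\begin{itemize}
\item[(F1)] In a triangle $X\xrightarrow{f}Y\xrightarrow{g}W\xrightarrow{h}X[1]$, the morphism $f$ is radical if and only if $g$ is right minimal, if and only if $h$ is left minimal.
\item[(F2)] If $M\to P$ is minimal right almost split in $\X$, or $P\to M$ is minimal left almost split in $\X$, then $m_P(M)=\dim\Irr_\X(P,P)$.
\end{itemize}

On the indecomposables of a Krull--Schmidt triangulated category, consider the equivalence relation generated by $X\sim Y$ whenever $\Hom(X,Y[n])\neq0$ for some $n\in\mathbb Z$. The additive closures of the classes are the \emph{blocks}, and the category is their direct sum. It is connected if and only if it has exactly one block, and zero if and only if it has none.

\begin{definition}
For a subcategory $\T$ of $\C$, put
\[
\Z=\{X\mid\C(\T,X[j])=0\text{ for }0<j<d\}=\{X\mid\C(X,\T[j])=0\text{ for }0<j<d\}.
\]
We call $\T$ \emph{$d$-rigid} if $\T\subseteq\Z$, and an object $X$ $d$-rigid if $\add X$ is. A $d$-rigid subcategory $\T$ is \emph{maximal $d$-rigid} if it contains every $d$-rigid object of $\Z$. It is \emph{$d$-cluster-tilting} if it is functorially finite and $\T=\Z$. For $d=2$ the prefix is omitted.
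\end{definition}

From now on $\T$ is a functorially finite $d$-rigid subcategory and $\U=\Z/[\T]$. An object is \emph{reduced} if it has no non-zero summand in $\T$. The category $\U$ is Krull--Schmidt, and its indecomposables correspond to the reduced indecomposables of $\Z$.

\begin{theorem}[{\cite[Theorems 4.2 and 4.7]{iy}}]\label{iy}
For $X\in\Z$, the cone $X\langle1\rangle$ of a left $\T$-approximation of $X$ and the cocone $X\langle-1\rangle$ of a right $\T$-approximation of $X$ belong to $\Z$. These constructions induce quasi-inverse autoequivalences of $\U$, and $\U$ is triangulated with shift $\langle1\rangle$.
\end{theorem}

In a triangle $X'\to A\to X\to X'[1]$ with $X,X'\in\Z$ and $A\in\T$, the first two morphisms are $\T$-approximations, so $X'\cong X\langle-1\rangle$ in $\U$. For $Y\in\Z$, applying $\C(-,Y)$ gives $\U(X',Y)\cong\C(X,Y[1])$ and $\C(X',Y[j])\cong\C(X,Y[j+1])$ for $1\le j\le d-2$. Hence
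\begin{equation}\label{ext}
\U(X\langle-n\rangle,Y)\cong\C(X,Y[n])\qquad(1\le n\le d-1).
\end{equation}

We need an explicit form of the usual $\Z$-approximations (cf.\ \cite{ab,iy}).

\begin{lemma}\label{approx}
Let $M\in\C$ and $M^0=M[1-d]$. For $0\le n\le d-2$, choose triangles $M^n\to A^n\to M^{n+1}\to M^n[1]$ whose first morphisms are left $\T$-approximations. Then $M^{d-1}\in\Z$, and there is a triangle
\[
Y\to M^{d-1}\xrightarrow{r}M\to Y[1],\qquad Y\in A^{d-2}*A^{d-3}[1]*\dots*A^0[d-2].
\]
The morphism $r$ is a right $\Z$-approximation, and it induces $\U(X,M^{d-1})\cong(\C/[\T])(X,M)$ for all $X\in\Z$.
\end{lemma}

\begin{proof}
We have $\C(M^{n+1},\T[1])=0$, and $\C(M^{n+1},\T[j+1])\cong\C(M^n,\T[j])$ for $1\le j\le d-2$. So $M^{d-1}\in\Z$. Let $r$ be the composite $M^{d-1}\to M^{d-2}[1]\to\dots\to M^0[d-1]$. The octahedral axiom gives the description of its cocone $Y$.

Let $X\in\Z$. Then $\C(X,Y[1])=0$, so $\C(X,r)$ is surjective. Every morphism $X\to Y$ factors through $A^{d-2}$, so the kernel of $\C(X,r)$ lies in $[\T]$. Since morphisms from $\T$ to $M$ lift along $r$, the last assertion follows.
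\end{proof}

Let $P\in\ind\T$. By Serre duality \cite{rv} there are AR-triangles
\[
P[d-1]\to E\xrightarrow{e}P\to P[d],\qquad P\to F\to P[1-d]\to P[1],
\]
where $F=E[1-d]$. As $\C(\Z,P[d-1])=0$, composition with $e$ is an isomorphism
\begin{equation}\label{rad}
\C(X,E)\cong\rad(X,P)\qquad(X\in\Z).
\end{equation}
So a minimal right $\T$-approximation of $E$, followed by $e$, is a minimal right almost split morphism $B_0\to P$ in $\T$. Dually there is a minimal left almost split morphism $P\to B^0$ in $\T$. Starting from these, with $K_0=K^0=P$, form triangles
\[
K_{n+1}\to B_n\to K_n\to K_{n+1}[1],\qquad K^n\to B^n\to K^{n+1}\to K^n[1]\qquad(n\ge0),
\]
where for $n\ge1$ the morphisms $B_n\to K_n$ and $K^n\to B^n$ are minimal right and minimal left $\T$-approximations. All these objects depend on $P$.

\begin{definition}\label{loops}
We call $m_P(B_n)$ the \emph{number of loops of degree $n$} at $P$, and put
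\[
\ell(P)=\sum_{n=0}^{d-2}m_P(B_n),\qquad
\delta(P)=\dim\Irr_\T(P,P)-\dim\Irr_\Z(P,P).
\]
Their sums over all $P\in\ind\T$, possibly infinite, are $\ell(\T)$ and $\delta(\T)$. We say that $\T$ \emph{has no loops} if $\ell(\T)=0$.
\end{definition}

The number $\delta(P)$ is the dimension of the kernel of the surjection $\Irr_\T(P,P)\to\Irr_\Z(P,P)$. For $d=2$, (F2) gives $\ell(P)=\dim\Irr_\T(P,P)$. Over an algebraically closed field this is the number of loops at $P$ in the quiver of $\T$. For $d>2$ the definition is modelled on the no-loop condition for $d$-cluster-tilting subcategories in \cite[Section 5]{iy}.

\begin{lemma}\label{top}
If $a\colon X\to A$ is a minimal left $\T$-approximation of $X\in\C$, then
\[
\dim\Cok\bigl(\C(X,B_0)\to\C(X,P)\bigr)=m_P(A).
\]
Dually, if $A\to X$ is a minimal right $\T$-approximation, then the cokernel of $\C(B^0,X)\to\C(P,X)$ has dimension $m_P(A)$.
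\end{lemma}

\begin{proof}
Write $p\colon B_0\to P$. Composition with $a$ maps $\C(A,P)$ onto the cokernel and kills $\rad(A,P)=p\,\C(A,B_0)$. Conversely, if $g$ is killed, then $ga=pg'a$ for some $g'\colon A\to B_0$. By (F1), $g-pg'$ is radical, and so is $g$.
\end{proof}

\section{Main Proof}

Maximality of $\T$ is not needed before Theorem \ref{tilting}. In the first four lemmas we fix $P\in\ind\T$.

\begin{lemma}\label{balance}
We have $m_P(B_n)=m_P(B^n)$ for all $n\ge0$.
\end{lemma}

\begin{proof}
For $n=0$ this is (F2). For $i,j\ge1$, the connecting morphisms induce maps
\[
\C(K^{i-1},K_j)\xrightarrow{\ \alpha\ }\C(K^i,K_j[1])\xleftarrow{\ \beta\ }\C(K^i,K_{j-1}).
\]
Let $g\colon K^{i-1}\to K_j$. Its composite with $K_j\to B_{j-1}$ is radical by (F1), so it factors through $K^{i-1}\to B^{i-1}$, also when $i=1$. Therefore $K_j[1]\to B_{j-1}[1]$ kills $\alpha(g)$, and $\alpha(g)$ lies in the image of $\beta$. Together with the dual argument, this shows that $\alpha$ and $\beta$ have the same image. Hence
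\[
\Cok\bigl(\C(B^{i-1},K_j)\to\C(K^{i-1},K_j)\bigr)\cong
\Cok\bigl(\C(K^i,B_{j-1})\to\C(K^i,K_{j-1})\bigr).
\]
The left side is $(\C/[\T])(K^{i-1},K_j)$ if $i>1$, and has dimension $m_P(B_j)$ if $i=1$, by Lemma \ref{top}. The right side is $(\C/[\T])(K^i,K_{j-1})$ if $j>1$, and has dimension $m_P(B^i)$ if $j=1$. Now combine the isomorphisms for $(i,j)=(1,n),(2,n-1),\dots,(n,1)$.
\end{proof}

\begin{lemma}\label{resolution}
Put $E_0=E$ and $F^0=F$. For $0\le n\le d-2$ there are triangles
\[
E_{n+1}\to B_n\to E_n\to E_{n+1}[1],\qquad F^n\to B^n\to F^{n+1}\to F^n[1]
\]
in which $B_n\to E_n$ and $F^n\to B^n$ are minimal $\T$-approximations.
\end{lemma}

\begin{proof}
By duality it is enough to treat $E$. Suppose that $n\le d-2$ and that we have a triangle
\[
P[d-1-n]\to E_n\to K_n\to P[d-n].
\]
For $n=0$ we take the AR-triangle. On $\T$, the functor $\C(-,E_n)$ is then identified with $\rad(-,P)$ if $n=0$, by \eqref{rad}, and with $\C(-,K_n)$ if $n\geq1$, by $d$-rigidity. In both cases $B_n\to K_n$ lifts to a minimal right $\T$-approximation $B_n\to E_n$. Let $E_{n+1}$ be its cocone. The octahedral axiom for $B_n\to E_n\to K_n$ gives a triangle $E_{n+1}\to K_{n+1}\to P[d-1-n]\to E_{n+1}[1]$, which continues the induction.
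\end{proof}

Define $R=R_P:=F^{d-1}$. By Lemma \ref{approx} with $M=E$, we have $R\in\Z$ and a triangle
\begin{equation}\label{R}
Y\to R\xrightarrow{r}E\to Y[1],\qquad Y\in B^{d-2}*B^{d-3}[1]*\dots*B^0[d-2].
\end{equation}

\begin{lemma}\label{represent}
\begin{enumerate}
\item[(1)] Let $X\in\Z$ be reduced, with minimal left $\T$-approximation $X\to A$. Then
\[
\U(X,R)\cong\Cok\bigl(\C(X,B_0)\to\C(X,P)\bigr),
\]
and this space has dimension $m_P(A)$.
\item[(2)] Let $X_1\to A\to X_0\to X_1[1]$ be a triangle with $X_0,X_1\in\Z$ and $A\in\T$. Then
\[
\dim\U(X_1,R)=m_P(A)-m_P(X_0)-m_P(X_1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemmas \ref{approx} and \ref{resolution}, $\U(X,R)$ is the cokernel of $\C(X,B_0)\to\C(X,E)$. Since $X$ is reduced, \eqref{rad} identifies $\C(X,E)$ with $\C(X,P)$. Lemma \ref{top} gives the dimension.

(2) Write $X_1=X'\oplus A_1$ with $X'$ reduced and $A_1\in\T$. Complete a minimal left $\T$-approximation of $X'$ to a triangle $X'\to A'\to X''\to X'[1]$. The left $\T$-approximation $X_1\to A$ is isomorphic to the direct sum of $X'\to A'$, the identity of $A_1$, and $0\to A_0$ for some $A_0\in\T$. Thus $A\cong A'\oplus A_1\oplus A_0$ and $X_0\cong X''\oplus A_0$.

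Every morphism from $\T$ to $X''$ factors through $A'\to X''$, which is radical by (F1). So $X''$ is reduced. The right side of the asserted formula is therefore $m_P(A')$, and (1) applies to $X'$.
\end{proof}

For $X\in\C$ put $\varepsilon(X)=\sum_{n=1}^{d-1}\dim\C(X,X[n])$, so that $X$ is $d$-rigid if and only if $\varepsilon(X)=0$. The next lemma is the central computation.

\begin{lemma}\label{count}
We have $\varepsilon(R_P)\le2\ell(P)$. If $d=2$, then $\varepsilon(R_P)=2\delta(P)$.
\end{lemma}

\begin{proof}
Put $Y_0=Y$. By \eqref{R} there are triangles
\[
Y_{n+1}\to B^{d-2-n}\xrightarrow{a_n}Y_n\to Y_{n+1}[1]\qquad(0\le n\le d-2)
\]
with $Y_n\in B^{d-2-n}*\dots*B^0[d-2-n]$ and $Y_{d-1}=0$. In particular $\C(\T,Y_n[1])=0$ for all $n$, and each $a_n$ is a right $\T$-approximation.

We construct objects $L_0=R,L_1,\dots,L_{d-1}$ of $\Z$ and triangles
\begin{align}
&Y_n\xrightarrow{i_n}L_n\xrightarrow{p_n}E_n\to Y_n[1]&&(0\le n\le d-1),\label{row}\\
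&L_{n+1}\to B^{d-2-n}\oplus B_n\to L_n\to L_{n+1}[1]&&(0\le n\le d-2).\label{column}
\end{align}
For $n=0$, \eqref{row} is \eqref{R}. Suppose \eqref{row} is given for some $n\le d-2$. Since $\C(\T,Y_n[1])=0$, the approximation $B_n\to E_n$ equals $p_nc$ for some $c\colon B_n\to L_n$. Then $(i_na_n,c)\colon B^{d-2-n}\oplus B_n\to L_n$ is a right $\T$-approximation. Its cocone $L_{n+1}$ lies in $\Z$ by Theorem \ref{iy}, which gives \eqref{column}.

Apply the $3\times3$ lemma \cite[Proposition 1.1.11]{bbd} to the commutative square
\[
\begin{array}{ccc}
B^{d-2-n}&\longrightarrow&B^{d-2-n}\oplus B_n\\
\downarrow&&\downarrow\\
Y_n&\longrightarrow&L_n.
\end{array}
\]
The induced morphism $B_n\to E_n$ between the cones of the rows must be $p_nc$, because the projection onto $B_n$ is a split epimorphism. So the cocones of the three vertical morphisms form a triangle \eqref{row} for $n+1$.

By \eqref{column}, $L_n\cong R\langle-n\rangle$ in $\U$. Thus \eqref{ext} and Lemma \ref{represent}(2) give
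\begin{equation}\label{formula}
\dim\C(R,R[n+1])=m_P(B^{d-2-n})+m_P(B_n)-m_P(L_n)-m_P(L_{n+1})
\end{equation}
for $0\le n\le d-2$. Summing over $n$ and using Lemma \ref{balance}, we get $\varepsilon(R)\le2\ell(P)$.

Now let $d=2$. Then $L_1\cong E_1$, as $Y_1=0$. The objects $R$ and $E_1$ are defined by the mutually dual triangles
\[
F\to B^0\to R\xrightarrow{r}E,\qquad F\to E_1\to B_0\to E.
\]
Since $F\to B^0$ is left minimal, (F1) shows that the right $\Z$-approximation $r$ is right minimal. By \eqref{rad}, $er\colon R\to P$ is minimal right almost split in $\Z$. Dually, $P\to F\to E_1$ is minimal left almost split in $\Z$. So (F2) gives
\[
m_P(L_0)=m_P(L_1)=\dim\Irr_\Z(P,P),\qquad m_P(B^0)=m_P(B_0)=\dim\Irr_\T(P,P),
\]
and \eqref{formula} becomes $\varepsilon(R)=2\delta(P)$.
\end{proof}

Connectedness enters only through the following lemma.

\begin{lemma}\label{blocks}
If $\C$ is connected and $\T\neq0$, then every block of $\U$ contains a reduced indecomposable summand of $R_P$ for some $P\in\ind\T$.
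\end{lemma}

\begin{proof}
Suppose that a block $\mathcal V$ contains no such summand. Let $\N\ne0$ be the subcategory of $\C$ formed by the reduced objects of $\Z$ which lie in $\mathcal V$.

For $X\in\N$ we have $\U(X,R_P)=0$ for all $P$. By Lemma \ref{represent}(1), $X\to0$ is a left $\T$-approximation. Hence $\C(X,\T)=0$, $X[1]\in\Z$, and $X[1]\cong X\langle1\rangle$ in $\U$. If $X$ is indecomposable, then $X[1]$ is indecomposable in $\C$ and non-zero in $\U$, so it is reduced. As $\langle1\rangle$ permutes the indecomposables of $\mathcal V$, we obtain $\N[1]=\N$. With the Calabi--Yau property, this gives
\begin{equation}\label{orth}
\C(\N,\T[j])=0=\C(\T[j],\N)\qquad\text{for all }j\in\mathbb Z.
\end{equation}

Let $M$ be an indecomposable object of $\C$ outside $\N$. Lemma \ref{approx} provides a triangle
\[
W\to X\to M\to W[1]
\]
with $X\in\Z$ and $W\in\T*\dots*\T[d-2]$. By \eqref{orth}, $\C(W,\N)=0$, so any summand of $X$ lying in $\N$ is a summand of $M$. Thus $X$ has no non-zero summand in $\N$, and $\U(\N,X)=0$. By \eqref{orth} again, $\C(\N,X)=\U(\N,X)=0$ and $\C(\N,W[1])=0$. Hence $\C(\N,M)=0$.

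Since $\N=\N[1]$ and $\C$ is Calabi--Yau, there are no non-zero morphisms in either direction between $\N$ and the shifts of $M$. So $\N$ is a sum of blocks of $\C$, and connectedness forces $\N=\C$. This contradicts \eqref{orth}, because $\T\ne0$.
\end{proof}

The last lemma serves only to remove a factor 2 from the bound. Its conclusion is well known when the Calabi--Yau pairing is assumed to be graded symmetric. We have assumed only bifunctoriality, so we derive the sign we need. The computation is adapted from the proof that Serre functors are exact, due to Bondal and Kapranov \cite{bk}; see also Van den Bergh's appendix to \cite{bo}.

\begin{lemma}\label{parity}
Assume that
\begin{equation}\tag{$*$}\label{star}
d\text{ is odd},\qquad\text{or}\qquad d\equiv2\ (\mathrm{mod}\ 4)\text{ and }\chr k\ne2.
\end{equation}
If $X$ is indecomposable and is the source of a non-zero radical morphism, then $\varepsilon(X)$ is even.
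\end{lemma}

\begin{proof}
The spaces $\C(X,X[n])$ and $\C(X,X[d-n])$ are dual, which settles odd $d$. So let $d=2s$ with $s$ odd and $\chr k\neq2$. We must show that $\dim\C(X,X[s])$ is even.

The Calabi--Yau isomorphisms give linear forms $t_M\colon\C(M,M[d])\to k$ such that
\begin{equation}\label{trace}
t_M(gf)=t_N(f[d]\,g)\qquad(f\colon M\to N,\ g\colon N\to M[d]),
\end{equation}
and this pairing of $f$ and $g$ is perfect. Define $z_M\in\End(M)$ by requiring $t_{M[1]}(h[1])=t_M(hz_M)$ for all $h\colon M\to M[d]$. Then
\[
t_M(gfz_M)=t_{M[1]}(g[1]f[1])=t_{N[1]}\bigl((f[d]g)[1]\bigr)=t_N(f[d]gz_N)=t_M(gz_Nf),
\]
so $fz_M=z_Nf$ for every $f\colon M\to N$.

We claim that $1+z_X$ is radical. Choose a triangle $W\xrightarrow{u}V\xrightarrow{v}X\xrightarrow{w}W[1]$ with $w$ non-zero and radical. As $w\neq0$, the morphism $v$ is radical too. Let $h\colon X\to X[d]$ satisfy $t_X(h\rho)=0$ for all $\rho\in\rad(X,X)$. For all $\varphi\colon X\to V$ and $\psi\colon W[1]\to X$ we have
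\[
t_X(hv\varphi)=0,\qquad t_{W[1]}(w[d]h\psi)=t_X(h\psi w)=0.
\]
So $hv=0$ and $w[d]h=0$, and we can write $h=bw=v[d]a$. Since $d$ is even, $(u[d],v[d],w[d])$ is a triangle. Complete $(a,b)$ to a morphism from the triangle $(v,w,-u[1])$ to this one. We obtain $c\colon V\to W[d]$ with $u[d]c=av$ and $w[d]b=-(cu)[1]$. By \eqref{trace} and the naturality of $z$,
\begin{align*}
t_X(h)&=t_{W[1]}(w[d]b)=-t_W(cuz_W)=-t_V(u[d]cz_V)\\
&=-t_V(az_Xv)=-t_X(v[d]az_X)=-t_X(hz_X).
\end{align*}
Thus $1+z_X$ is orthogonal to every $h$ which is orthogonal to $\rad(X,X)$. This proves the claim.

The claim applies equally to all shifts of $X$. Using it $s$ times, we find $y\in\End(X)$ with $y\equiv(-1)^s=-1$ modulo the radical and $t_{X[s]}(h[s])=t_X(hy)$ for all $h\colon X\to X[d]$. The bilinear form $\omega(f,g)=t_X(g[s]f)$ on $\C(X,X[s])$ is non-degenerate, and
\[
\omega(f,g)=t_{X[s]}\bigl((f[s]g)[s]\bigr)=t_X(f[s]gy)=\omega(gy,f).
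\]
Comparing Gram determinants shows that the linear map $g\mapsto gy$ has determinant $1$. This map is $-1$ plus a nilpotent map, and $\chr k\ne2$. So $\dim\C(X,X[s])$ is even.
\end{proof}

We can now characterize cluster-tilting by conditions at the vertices which carry loops.

\begin{theorem}\label{tilting}
Let $\C$ be connected, and let $\T\ne0$ be a functorially finite maximal $d$-rigid subcategory. The following statements are equivalent.
\begin{enumerate}
\item[(1)] $\T$ is $d$-cluster-tilting.
\item[(2)] For every $P\in\ind\T$ with $\ell(P)>0$, the morphism $B_0\to P$ is right almost split in $\Z$.
\item[(3)] For every $P\in\ind\T$ with $\ell(P)>0$, we have $R_P\in\T$.
\end{enumerate}
If $d=2$, they are also equivalent to
\begin{enumerate}
\item[(4)] $\delta(\T)=0$. That is, for each $P\in\ind\T$, every morphism $P\to P$ which is irreducible in $\T$ is irreducible in $\Z$.
\end{enumerate}
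\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$: This holds because $\Z=\T$.

$(2)\Rightarrow(3)$: Let $\ell(P)>0$. By Lemma \ref{represent}(1), $\U(X,R_P)=0$ for every reduced $X\in\Z$. So $R_P$ is zero in $\U$, which means $R_P\in\T$.

$(3)\Rightarrow(1)$: If $\ell(P)=0$, then $R_P$ is a $d$-rigid object of $\Z$ by Lemma \ref{count}, and $R_P\in\T$ by maximality. Hence $R_P\in\T$ for all $P$. By Lemma \ref{blocks}, $\U$ has no blocks, so $\Z=\T$.

$(3)\Leftrightarrow(4)$: Let $d=2$. By maximality and Lemma \ref{count}, $R_P\in\T$ if and only if $\delta(P)=0$. The latter is automatic when $\ell(P)=0$.
\end{proof}

\begin{theorem}\label{main}
Let $\C$ be a connected Hom-finite Krull--Schmidt $d$-CY triangulated category over a field, with $d\geq2$. Let $\T\neq0$ be a functorially finite maximal $d$-rigid subcategory. Then the number of blocks of $\U=\Z/[\T]$ satisfies
\[
b(\U)\le2\ell(\T),\qquad\text{and}\qquad b(\U)\le\ell(\T)\ \text{ if \eqref{star} holds}.
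\]
For $d=2$, both inequalities hold with $\delta(\T)$ in place of $\ell(\T)$. In particular, for every $d$ and every field, $\T$ is $d$-cluster-tilting if it has no loops.
\end{theorem}

\begin{proof}
Let $n_P$ be the number of reduced indecomposable summands of $R_P$, counted with multiplicity. Lemma \ref{blocks} gives $b(\U)\le\sum_Pn_P$.

Let $X$ be one of these summands. It lies in $\Z$ but not in $\T$, so $\varepsilon(X)\ge1$ by maximality. Hence $n_P\le\varepsilon(R_P)$. Moreover $\U(X,R_P)\ne0$, so Lemma \ref{represent}(1) yields a non-zero morphism $X\to P$. It is radical, since $X$ is reduced. If \eqref{star} holds, Lemma \ref{parity} gives $\varepsilon(X)\ge2$, and so $2n_P\le\varepsilon(R_P)$.

The inequalities now follow from Lemma \ref{count}. If $\ell(\T)=0$, they give $\U=0$.
\end{proof}

Without any connectedness hypothesis we get the following.

\begin{corollary}
Let $\T$ be a functorially finite maximal $d$-rigid subcategory of $\C$ without loops. Then $\C=\C'\times\C''$, where $\T$ is $d$-cluster-tilting in $\C'$ and $\C''$ has no non-zero $d$-rigid object.
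\end{corollary}

\begin{proof}
For each block $\mathcal A$ of $\C$, the subcategory $\T\cap\mathcal A$ is functorially finite and maximal $d$-rigid in $\mathcal A$, and has no loops. If it is non-zero, it is $d$-cluster-tilting in $\mathcal A$ by Theorem \ref{main}. If it is zero, $\mathcal A$ has no non-zero $d$-rigid object. Let $\C'$ and $\C''$ be the sums of the blocks of the first and second kind.
\end{proof}

The first example shows that the bound $b(\U)\le\ell(\T)$ is attained. It also shows that, in the presence of loops, the endomorphism algebra alone cannot decide whether a maximal rigid object is cluster-tilting.

\begin{example}
Let $S=\mathbb C[[x,y]]$, let $f,g\in S$ be non-associate irreducible elements, and let $\C=\underline{\mathrm{CM}}(S/(fg))$. This category is 2-CY \cite{bikr}, and $T=S/(f)$ is rigid with $\End_\C(T)=S/(f,g)$. By \cite[Section 1.5]{iw},
\[
\U\simeq\underline{\mathrm{CM}}(S/(f))\times\underline{\mathrm{CM}}(S/(g)).
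\]
By the classification stated there and Kn\"orrer periodicity, neither factor has a non-zero rigid object. So $T$ is maximal rigid.

In the cases below, each singular curve that occurs has a connected stable category. Indeed, its maximal ideal $\mathfrak m$ is indecomposable, and $\underline{\Hom}(M,\mathfrak m)=M^*/\mathfrak mM^*\ne0$ for every non-free indecomposable Cohen--Macaulay module $M$. For $n\geq2$ we obtain the following table, whose last column comes from the Main Theorem.
\[
\begin{array}{c|c|c|c|c|c}
f&g&\End_\C(T)&\ell&b(\U)&\delta\\\hline
y&y-x^n&\mathbb C[x]/(x^n)&1&0&0\\
y&y^{n+1}-x^n&\mathbb C[x]/(x^n)&1&1&1\\
x^2-y^3&y^2-x^3&\mathbb C[x,y]/(x^2,y^2)&2&2&2
\end{array}
\]
\end{example}

The factor 2 is needed in characteristic 2.

\begin{example}
Let $k=\mathbb F_2$, and let $Q$ be the quiver of type $D_4$ whose arrows point from the outer vertices $a,b,c$ to the centre. Let $\phi$ exchange $b$ and $c$, and put $G=\tau^2\phi$. The orbit category $\C=D^b(kQ)/G$ is connected, and it is triangulated by \cite{ke}. On $D^b(kQ)$ we have $\tau[-1]\cong\tau^4\cong G^2$. Over $\mathbb F_2$ the identity functor of $D^b(kQ)$ has no non-trivial automorphism. So this isomorphism is compatible with $G$ and descends to $\C$, which is therefore 2-CY.

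Write $a_i,b_i,c_i$ for the images under $\tau^{-i}$ of the projectives at $a,b,c$. In $D^b(kQ)$, the functor $\Hom(a_0,-)$ is one-dimensional on $a_0,b_1,c_1,a_2$ and on two consecutive objects of the central $\tau$-orbit, and vanishes on the other indecomposables. The same holds after permuting $a,b,c$. In $\C$ we have $a_{i+2}\cong a_i$, $b_{i+2}\cong c_i$ and $c_{i+2}\cong b_i$. For $T=a_0$ it follows that $\End_\C(T)=k[x]/(x^2)$, that $\Z=\add(T\oplus b_1\oplus c_1)$, and that
\[
\C(b_1,b_1[1])\cong k\cong\C(c_1,c_1[1]),\qquad\C(b_1,c_1[1])=0=\C(c_1,b_1[1]).
\]
So $T$ is maximal rigid with one loop. By \eqref{ext}, the shift of $\U$ fixes $b_1$ and $c_1$, and there are no non-zero morphisms between them in $\U$. Hence $b(\U)=2$.

In characteristic different from 2, Lemma \ref{parity} shows that the same orbit category is not 2-CY, although $\tau X\cong X[1]$ for each object $X$.
\end{example}

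Finally, loops of positive degree cannot be ignored when $d>2$.

\begin{example}
Let $\mathcal H$ be a tube of rank 2, and let $\C=D^b(\mathcal H)/\tau^{-1}[2]$. This is a connected 3-CY triangulated category \cite{ke}. Let $P\in\mathcal H$ be simple. Then $P[2]\cong\tau P$ and $P[4]\cong P$ in $\C$. The space $\C(P,P[n])$ is $k$ for $n\equiv0,3\pmod4$, and zero otherwise.

Indecomposables of $\mathcal H$ of length at least 2 have self-extensions, and $P\oplus P[j]$ is not 3-rigid for $j=1,2,3$. So $P$ is maximal 3-rigid, and $\End_\C(P)=k$ has no loop in its quiver. Yet $P$ is not 3-cluster-tilting, since the indecomposable of length 3 with top and socle $P$ lies in $\Z$. Here $B_0=0$, $K_1=P[-1]$ and $B_1=P$. Thus there is one loop of degree 1, and Theorem \ref{main} gives $b(\U)=\ell(P)=1$.
\end{example}

\begin{thebibliography}{BMRRT}

\bibitem[AB]{ab} M. Auslander, R.-O. Buchweitz, The homological theory of maximal Cohen--Macaulay approximations, M\'em. Soc. Math. France 38 (1989), 5--37.

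\bibitem[BBD]{bbd} A. Beilinson, J. Bernstein, P. Deligne, Faisceaux pervers, Ast\'erisque 100 (1982).

\bibitem[Bo]{bo} R. Bocklandt, Graded Calabi Yau algebras of dimension 3, with an appendix by M. Van den Bergh, J. Pure Appl. Algebra 212 (2008), 14--32.

\bibitem[BK]{bk} A. Bondal, M. Kapranov, Representable functors, Serre functors, and mutations, Math. USSR-Izv. 35 (1990), 519--541.

\bibitem[BIRS]{birs} A. B. Buan, O. Iyama, I. Reiten, J. Scott, Cluster structures for 2-Calabi--Yau categories and unipotent groups, Compos. Math. 145 (2009), 1035--1079.

\bibitem[BMRRT]{bmrrt} A. B. Buan, B. Marsh, M. Reineke, I. Reiten, G. Todorov, Tilting theory and cluster combinatorics, Adv. Math. 204 (2006), 572--618.

\bibitem[BMV]{bmv} A. B. Buan, B. Marsh, D. F. Vatne, Cluster structures from 2-Calabi--Yau categories with loops, Math. Z. 265 (2010), 951--970.

\bibitem[BIKR]{bikr} I. Burban, O. Iyama, B. Keller, I. Reiten, Cluster tilting for one-dimensional hypersurface singularities, Adv. Math. 217 (2008), 2443--2484.

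\bibitem[FZ]{fz} S. Fomin, A. Zelevinsky, Cluster algebras I: Foundations, J. Amer. Math. Soc. 15 (2002), 497--529.

\bibitem[GLS]{gls} C. Gei{\ss}, B. Leclerc, J. Schr\"oer, Rigid modules over preprojective algebras, Invent. Math. 165 (2006), 589--632.

\bibitem[IW]{iw} O. Iyama, M. Wemyss, Reduction of triangulated categories and maximal modification algebras for $cA_n$ singularities, J. Reine Angew. Math. 738 (2018), 149--202; arXiv:1304.5259.

\bibitem[IY]{iy} O. Iyama, Y. Yoshino, Mutation in triangulated categories and rigid Cohen--Macaulay modules, Invent. Math. 172 (2008), 117--168.

\bibitem[K]{ke} B. Keller, On triangulated orbit categories, Doc. Math. 10 (2005), 551--581.

\bibitem[RV]{rv} I. Reiten, M. Van den Bergh, Noetherian hereditary abelian categories satisfying Serre duality, J. Amer. Math. Soc. 15 (2002), 295--366.

\bibitem[XO]{xo} J. Xu, B. Ouyang, Maximal rigid objects without loops in connected 2-CY categories are cluster-tilting objects, arXiv:1404.1976.

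\bibitem[ZZ]{zz} Y. Zhou, B. Zhu, Maximal rigid subcategories in 2-Calabi--Yau triangulated categories, J. Algebra 348 (2011), 49--60.

\end{thebibliography}

\end{document}
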